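\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\kk{\mathbb{K}}
\def\HH{\mathbb{H}}
\def\Ac{\mathcal{A}}
\def\tL{\tilde{\Lambda}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\rank}{rank}

\title{Flat Extensions, Moment Matrices and a Telescoping Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tensor decomposition method of Bernardi, Brachat, Comon and Mourrain rests
on a rank criterion for the flat extension of quasi-Hankel matrices. We give a
short proof of this criterion over any field. The extension is written as a
product of known matrices. The product does not depend on the order of its
factors, and in a suitable order it telescopes to the prescribed moment. The
same computation gives uniqueness, the commutation criterion, and the flat
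extension theorems of Curto--Fialkow and Laurent--Mourrain. A small tensor is
decomposed by hand as an illustration.
\end{abstract}

\maketitle

\section{Introduction}

Writing a tensor as a short sum of tensors of rank $1$ is a basic task in signal
processing, data analysis and algebraic complexity. By duality, the entries of
the tensor can be read as the first moments of a linear form on a polynomial
ring. A decomposition with $r$ terms then supplies all the other moments, in
such a way that the infinite moment matrix has rank $r$. One therefore needs to
recognize, on a finite moment matrix, that an extension of rank $r$ exists.

For moment matrices indexed by all monomials up to some degree, the answer is
the flat extension theorem of Curto and Fialkow \cite{CF96}, who build the
extension one degree at a time. Schweighofer \cite{Sch} gave a proof with
Gr\"obner bases. Laurent and Mourrain \cite{LM09} treated any finite set of
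monomials connected to $1$, and flat extensions were applied to symmetric
tensors in \cite{BCMT10}.

The case where rows and columns are indexed by different sets is the main
theorem of Bernardi, Brachat, Comon and Mourrain \cite[Theorem 3.3]{BBCM}. They
deduce it from a commutation criterion \cite[Theorem 3.2]{BBCM}, which relies on
the normal form criterion of \cite{Mou99}. Later versions concern vector spaces
connected to $1$ \cite[Theorem 4.2]{Mou18}, $*$-algebras \cite{MS16} and toric
rings \cite{BB26}. For recent applications to tensors, see \cite{SLK25,BJR26}.

The shortest proofs known to us are those of \cite{LM09,Mou18}, which share the
following plan. One chooses a complement, containing $1$, to the kernel of the
truncated matrix. The projection onto it defines multiplication operators, which
are shown to commute. A first induction identifies the resulting normal form
with the projection, and a second shows that the normal form preserves the given
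moments. Rank and uniqueness are then obtained from the ideal generated by the
kernel.

The purpose of this note is to replace that plan by a single computation. We use
only the formula which recovers a matrix of rank $r$ from $r$ of its rows and
$r$ of its columns. For a moment matrix it says that blocks indexed by monomials
can be multiplied by multiplying their indices. Existence, rank and uniqueness
are all read off one product of such blocks. The construction involves no
kernel, projection, normal form or ideal.

The ingredients are classical. The product is the realization formula of linear
systems and weighted automata \cite{HK66,CP71,Fli74}, where finite Hankel blocks
of stationary rank are studied under the name of partial realization
\cite{Tet70,PvS10}. In that setting there is one variable, or the variables do
not commute. That flatness forces commutation is in \cite{LM09}, and the link
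between commutators and bordered minors is explicit in
\cite[Section 3.1]{SLK25}. Our contribution is the short proof obtained by
combining these ideas.

Sec.~2 fixes the notation and proves two facts of linear algebra. Sec.~3
contains the proof of the criterion. In Sec.~4 we recover the earlier flat
extension theorems and work out an example.

\section{Duality and moment matrices}

\subsection{Notation and preliminaries}

Let $\kk$ be any field and $R=\kk[x_1,\dots,x_n]$. For multihomogeneous tensors
the variables come in several groups, but the grouping plays no role here. The
letters $x,y,y_i,z_i$ stand for arbitrary elements of $\{x_1,\dots,x_n\}$. For
$P,Q\subset R$, we write $\<P\>$ for the linear span of $P$, and
\[
P\cdot Q=\{pq : p\in P,\ q\in Q\},\qquad P^+=P\cup x_1P\cup\dots\cup x_nP .
\]
The dual of a vector space $E$ is $E^*$. The rank of a matrix, finite or not, is
the dimension of the span of its columns.

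\subsection{Moment matrices}

For sets of monomials $P,Q$ and a linear form $\Lambda$ defined on
$\<P\cdot Q\>$, the moment matrix with rows $P$ and columns $Q$ is
\[
\HH_\Lambda^{P,Q}=(\Lambda(pq))_{p\in P,\ q\in Q}.
\]
If $\Lambda\in R^*$ and $P=Q$ is the set of all monomials, we denote it by
$H_\Lambda$. Its kernel is
$I_\Lambda=\{q\in R:\Lambda(pq)=0\text{ for all }p\in R\}$. The quotient
$\Ac_\Lambda=R/I_\Lambda$ has dimension $\rank H_\Lambda$, and
$(p,q)\mapsto\Lambda(pq)$ is a nondegenerate bilinear form on it.

Given two sets $B,B'$ of $r$ monomials, we attach to monomials $p,m,q$ a row
vector, a square matrix and a column vector:
\[
u_p=(\Lambda(pb))_{b\in B},\qquad
\HH_m=(\Lambda(b'mb))_{b'\in B',\,b\in B},\qquad
v_q=(\Lambda(b'q))_{b'\in B'},
\]
whenever the moments involved are defined. If
$\HH:=\HH_1=\HH_\Lambda^{B',B}$ is invertible, we write
\[
X*Y:=X\,\HH^{-1}\,Y
\]
for matrices or vectors of matching sizes. This product is associative.

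\begin{proposition}\label{prop:rank}
Let $C\supset B$ and $C'\supset B'$ be sets of monomials and
$\Lambda\in\<C'\cdot C\>^*$. If $\HH$ is invertible and
$\rank\HH_\Lambda^{C',C}=r$, then
\begin{equation}\label{eq:basic}
u_p*v_q=\Lambda(pq)\qquad\text{for all } p\in C',\ q\in C .
\end{equation}
\end{proposition}

\begin{proof}
The $r$ columns indexed by $B$ are independent, so column $q$ is a combination
of them. Thus there is $\lambda\in\kk^B$ with $\Lambda(pq)=u_p\lambda$ for all
$p\in C'$. Letting $p$ run through $B'$ gives $v_q=\HH\lambda$, so
$\lambda=\HH^{-1}v_q$.
\end{proof}

The next fact serves only to match the wording of \cite{BBCM}.

\begin{proposition}\label{prop:bases}
Let $\Lambda\in R^*$ with $\rank H_\Lambda=r$. Two sets $B,B'$ of $r$ monomials
are both bases of $\Ac_\Lambda$ iff $\HH_\Lambda^{B',B}$ is invertible.
\end{proposition}

\begin{proof}
The matrix of a nondegenerate bilinear form in two bases is invertible. If $B$
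or $B'$ is not a basis, it is linearly dependent in $\Ac_\Lambda$, and the same
relation holds between the columns or the rows of $\HH_\Lambda^{B',B}$.
\end{proof}

\section{Flat extension}

\begin{definition}
A set $C$ of monomials is connected to $1$ if $1\in C$ and every other element
of $C$ is the product of a variable and an element of $C$.
\end{definition}

Each element of such a set can be written as $y_1\cdots y_k$ with all partial
products $1,\ y_1,\ y_1y_2,\ \dots$ in $C$. We call this factorization a
\emph{path} in $C$. If $B$ is connected to $1$, then so is $B^+$.

The criterion of \cite{BBCM} will be the case $C=B^+$, $C'=B'^+$ of the following
statement.

\begin{theorem}\label{th:main}
Let $C,C'$ be sets of monomials connected to $1$, and let
$\Lambda\in\<C'\cdot C\>^*$. Let $B,B'$ be sets of $r$ monomials with
$B^+\subset C$ and $B'^+\subset C'$. Suppose that $\HH=\HH_\Lambda^{B',B}$ is
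invertible and that $\rank\HH_\Lambda^{C',C}=r$. Then $\Lambda$ has exactly one
extension $\tL\in R^*$ with $\rank H_{\tL}=r$. It is given on monomials by
\begin{equation}\label{eq:formula}
\tL(y_1\cdots y_d)=u_1*\HH_{y_1}*\dots*\HH_{y_d}*v_1\qquad(d\ge0).
\end{equation}
\end{theorem}

\begin{proof}
The rows of $\HH_x$ are the vectors $u_{b'x}$, with $b'x\in C'$, and its columns
are the vectors $v_{xb}$, with $xb\in C$. Applying \eqref{eq:basic} entry by
entry, we get for $p\in C'$ and $q\in C$
\begin{equation}\label{eq:rules}
u_p*\HH_x=u_{px},\qquad \HH_x*v_q=v_{xq},\qquad \HH_x*\HH_y=\HH_{xy}.
\end{equation}
Since $xy=yx$, the last rule allows us to exchange adjacent factors $\HH_{y_i}$
in \eqref{eq:formula}. So \eqref{eq:formula} depends only on the monomial, and
defines $\tL\in R^*$.

\emph{Extension.} Let $p\in C'$ and $q\in C$, with paths $p=y_1\cdots y_k$ in
$C'$ and $q=z_1\cdots z_l$ in $C$. By the first two rules, the product
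telescopes from both ends:
\begin{equation}\label{eq:telescope}
\begin{aligned}
\tL(pq)&=(u_1*\HH_{y_1}*\dots*\HH_{y_k})*(\HH_{z_l}*\dots*\HH_{z_1}*v_1)\\
&=u_p*v_q=\Lambda(pq).
\end{aligned}
\end{equation}

\emph{Rank.} The first line of \eqref{eq:telescope} holds for all monomials
$p,q$. It factors $H_{\tL}$ through the $r\times r$ matrix $\HH^{-1}$, so
$\rank H_{\tL}\le r$. Equality holds because $\HH$ is a submatrix of $H_{\tL}$.

\emph{Uniqueness.} An extension $\Lambda'\in R^*$ with $\rank H_{\Lambda'}=r$
satisfies the hypotheses of the theorem with $C=C'$ the set of all monomials.
It has the same $\HH,\HH_x,u_1,v_1$ as $\Lambda$, hence the same $\tL$. So
\eqref{eq:telescope}, applied to $\Lambda'$, gives $\tL=\Lambda'$.
\end{proof}

We now state the main theorem of \cite{BBCM}. The linear form is written
$\Lambda(\mathbf h)$ there, because some of its moments come from the tensor and
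the others are chosen scalars $h_\alpha\in\kk$. Below, $\Lambda$ is arbitrary,
which covers every such choice.

\begin{theorem}[{\cite[Theorem 3.3]{BBCM}}]\label{th:rank}
Let $B,B'$ be sets of $r$ monomials connected to $1$, and let
$\Lambda\in\<B'^+\cdot B^+\>^*$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda$ has an extension $\tL\in R^*$ such that
$\rank H_{\tL}=r$ and $B,B'$ are bases of $\Ac_{\tL}$;
\item[(ii)] $\det\HH_\Lambda^{B',B}\ne0$, and every minor of order $r+1$ of
$\HH_\Lambda^{B'^+,B^+}$ is zero.
\end{enumerate}
The extension is then unique.
\end{theorem}

\begin{proof}
Under (i), $\HH_\Lambda^{B',B}$ is invertible by Proposition~\ref{prop:bases},
and $\HH_\Lambda^{B'^+,B^+}$ is a submatrix of a matrix of rank $r$. Under (ii),
Theorem~\ref{th:main} with $C=B^+$ and $C'=B'^+$ gives a unique extension of
rank $r$, and $B,B'$ are bases by Proposition~\ref{prop:bases}.
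\end{proof}

This completes the proof of the rank criterion. The commutation criterion was
not needed for it, but follows from the same product.

\begin{theorem}[{\cite[Theorem 3.2]{BBCM}}]\label{th:commute}
Let $B,B'$ be sets of $r$ monomials connected to $1$, and let
$\Lambda\in\<B'\cdot B^+\>^*$. Then $\Lambda$ has an extension as in {\rm(i)}
iff $\HH$ is invertible and the matrices $M_i=\HH^{-1}\HH_{x_i}$ commute. The
extension is then unique.
\end{theorem}

\begin{proof}
For invertible $\HH$, commutation means that $\HH_x*\HH_y=\HH_y*\HH_x$ for all
variables $x,y$. The conditions are therefore necessary, by
Proposition~\ref{prop:bases} and by \eqref{eq:rules} applied to the extension.

Conversely, if they hold, \eqref{eq:formula} defines a form $\tL$. For $b'\in B'$
and $b\in B$, the vectors $u_{b'}$ and $v_b$ are a row and a column of $\HH$, so
$u_{b'}\HH^{-1}$ and $\HH^{-1}v_b$ are coordinate vectors. Hence
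\[
u_{b'}*\HH_x=u_{b'x},\qquad \HH_x*v_b=v_{xb},\qquad
u_{b'}*v_q=\Lambda(b'q)\quad(q\in B^+).
\]
These identities give \eqref{eq:telescope} for $p\in B'$ and $q\in B^+$, if we
take a path to $p$ in $B'$ and a path to $q$ whose proper partial products lie
in $B$. Rank and uniqueness follow as in Theorem~\ref{th:main}, and $B,B'$ are
bases by Proposition~\ref{prop:bases}.
\end{proof}

With $M=(M_1,\dots,M_n)$, formula \eqref{eq:formula} can also be written
\begin{equation}\label{eq:M}
\tL(f)=u_1\,f(M)\,\HH^{-1}v_1\qquad(f\in R).
\end{equation}

\section{Examples and applications}

\subsection{Other flat extension theorems}

In Theorem~\ref{th:main}, the sets $B,B'$ need not be connected to $1$, or even
contain $1$. Let $D$ be a finite set of monomials connected to $1$, with
$\rank\HH_\Lambda^{D^+,D^+}=\rank\HH_\Lambda^{D,D}=r$. Take $C=C'=D^+$, and let
$B',B\subset D$ index any invertible $r\times r$ submatrix. We obtain a unique
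extension of rank $r$, which is the theorem of \cite{LM09}. When $D$ consists of
all monomials up to a given degree, it is the flat extension theorem of
\cite{CF96}, in the form stated in \cite{LM09}.

The proof also applies when $C,C'$ are vector spaces connected to $1$, as in
\cite{Mou18}, and $B,B'$ consist of polynomials. Such a space is the union of a
chain $\<1\>=V_0\subset V_1\subset\cdots$ with $V_{l+1}\subset\<V_l^+\>$.
Identities \eqref{eq:basic} and \eqref{eq:rules} are unchanged. The telescoping
takes the form $u_1\,p(M)=u_p$ and $q(M)\,\HH^{-1}v_1=\HH^{-1}v_q$. These
equalities are linear in $p$ and $q$, so \eqref{eq:rules} carries them from each
space of the chain to the next.

\subsection{A $2\times2\times2$ tensor}

Over $\kk=\mathbb{C}$, consider the tensor with affine representation
\[
T=2+3x_1+5x_2+8x_1x_2-x_1x_3-x_2x_3-4x_1x_2x_3 .
\]
For a squarefree monomial $m$, let $\Lambda(m)$ be the coefficient of $m$ in $T$.
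We look for an extension of rank $2$, with $B=\{1,x_1\}$ and $B'=\{1,x_2\}$. Then
\[
\HH=\begin{pmatrix}2&3\\5&8\end{pmatrix},\quad
\HH_{x_1}=\begin{pmatrix}3&h_1\\8&h_2\end{pmatrix},\quad
\HH_{x_2}=\begin{pmatrix}5&8\\h_3&h_4\end{pmatrix},\quad
\HH_{x_3}=\begin{pmatrix}0&-1\\-1&-4\end{pmatrix},
\]
where $h_1,\dots,h_4$ are the unknown moments of
$x_1^2,\ x_1^2x_2,\ x_2^2,\ x_1x_2^2$. The rules
$\HH_{x_1}*v_{x_3}=v_{x_1x_3}$ and $u_{x_3}*\HH_{x_2}=u_{x_2x_3}$ read
\[
9-2h_1=-1,\qquad 24-2h_2=-4,\qquad 25-2h_3=-1,\qquad 40-2h_4=-4 .
\]
So $(h_1,h_2,h_3,h_4)=(5,14,13,22)$, and
\[
M_1=\begin{pmatrix}0&-2\\1&3\end{pmatrix},\qquad M_2=I+M_1,\qquad M_3=3I-2M_1 .
\]
These matrices commute, so the extension exists by Theorem~\ref{th:commute}. The
vector $\HH^{-1}v_1=(1,0)^t$ is the sum of the eigenvectors $(2,-1)^t$ and
$(-1,1)^t$ of $M_1$, whose eigenvalues are $1$ and $2$. The row $u_1=(2,3)$ takes
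the value $1$ on both. Formula \eqref{eq:M} gives $\tL(f)=f(1,2,1)+f(2,3,-1)$,
and therefore
\[
T=(1+x_1)(1+2x_2)(1+x_3)+(1+2x_1)(1+3x_2)(1-x_3).
\]

\end{document}
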